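# Finite-Sample Sensitivity Analysis via a Minimax Exchange in Matched Observational Studies with Multiple Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** When treated individuals are matched to several controls, the worst-case $p$-value in Rosenbaum's sensitivity model is a maximum over exponentially many patterns of hidden bias. It is usually replaced by a large-sample approximation that need not control the Type I error rate. We give a $p$-value that is valid in every finite sample and is computed in nearly linear time. At any level below one half, it rejects whenever the exact analysis would still reject after the statistic is lowered by four times the largest within-set range of scores. No regularity conditions are needed. The proof combines a minimax exchange with a two-sided Normal inequality for sums of bounded independent variables. We also determine how well the exact worst-case $p$-value can be approximated: it has a polynomial-time additive approximation scheme, but no fully polynomial one unless P = NP. The same scheme solves the stochastic knapsack problem for arbitrary discrete size distributions without enlarging the knapsack.

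*Key words and phrases.* Asymptotic separability; Exact inference; Matching; Minimax theorem; Sensitivity analysis

## 1. Worst-Case P-Values beyond Matched Pairs

### 1.1 How large can hidden bias make a p-value?

Matching balances the covariates that were recorded and may leave the others unbalanced. A sensitivity analysis therefore reports the largest $p$-value compatible with hidden bias of a given strength. For matched pairs, and for statistics taking two values in each set, one pattern of bias is stochastically largest and the calculation is exact (Rosenbaum, 1987, 1988).

With multiple controls and general scores, no pattern dominates. Rosenbaum and Krieger (1990) reduce the search to finitely many candidates, but 100 sets with two controls each already give $2^{100}$ of them. Practice relies instead on the separable approximation of Gastwirth, Krieger and Rosenbaum (2000), whose guarantee is asymptotic. Fogarty (2025) describes the exact calculation as infeasible. He also notes that the approximation requires a condition linking means and variances, and that this condition can fail.

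Can the worst-case $p$-value be computed efficiently? If not, is there an efficient substitute that is exactly valid and nearly as small?

### 1.2 A new bound that needs no large-sample approximation

Our starting point is an idea of Bekerman et al. (2026), who study how to combine many outcomes. They write a squared standardized deviate as the maximum of a convex-concave payoff over an auxiliary variable. Sion's theorem then shows that the researcher loses nothing by moving before nature.

We apply this exchange to an exponential payoff in place of their quadratic one. Once the researcher has moved, nature's problem separates exactly across matched sets. We then prove that the value of the game determines the true tail probability, up to a bounded shift in the threshold.

This yields a fast, exactly valid and nearly sharp sensitivity analysis (Theorem 2 and Corollary 1). Two further results, proved by other means, address the exact $p$-value itself. It can be approximated to any fixed accuracy in polynomial time (Theorem 3 and Corollary 2), while inverse-polynomial accuracy is NP-hard (Theorem 4).

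## 2. Hidden Bias in Matched Sets

### 2.1 Scores and treatment assignments

There are $I$ independent matched sets. Set $i$ has $n_i\ge2$ individuals, one of whom is treated, and $N=\sum_i n_i$. Under Fisher's sharp null hypothesis, individual $j$ has a fixed score $q_{ij}$, and we sort so that $q_{i1}\ge\dots\ge q_{in_i}$. The statistic $T$ is the sum of the treated scores. Put

$$w_i=q_{i1}-q_{in_i},\qquad w=\max_i w_i,\qquad t_{\max}=\sum_i q_{i1},$$

and assume $w>0$.

Rosenbaum's model at $\Gamma\ge1$ assigns treatment to individual $j$ with probability $\varrho_{ij}=\omega_{ij}/\sum_k\omega_{ik}$, for unknown weights $\omega_{ij}\in[1,\Gamma]$. Equivalently, $\varrho_{ij}\le\Gamma\varrho_{ik}$ for all $i,j,k$. The set $\mathcal P_\Gamma$ of such arrays is compact and convex.

### 2.2 The worst-case tail probability

For an observed value $t\le t_{\max}$, the target is

$$p^*(t)=\max_{\varrho\in\mathcal P_\Gamma}\mathbb P_\varrho(T\ge t).$$

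A *threshold vector* gives weight $\Gamma$ to the first $a$ members of a set and weight one to the rest, where $1\le a<n_i$. The next fact is standard, and we include its proof because we use the criterion later.

**Lemma 1.** *Let $g_1\ge\dots\ge g_n$. Weights in $[1,\Gamma]^n$ with weighted mean $m$ maximize the weighted mean of $g$ if they equal $\Gamma$ where $g_j>m$ and one where $g_j<m$. Some threshold vector is a maximizer.*

*Proof.* The mean is at most $m$ exactly when $\sum_j\omega_j(g_j-m)\le0$, and the stated weights maximize this sum. This proves the first claim. When $m$ is the maximal mean, the maximum of the sum is zero. Since $g_1\ge m\ge g_n$, a threshold vector attains it. ∎

Applying Lemma 1 to one set at a time shows that $p^*(t)$ is attained with a threshold vector in every set. These are the $\prod_i(n_i-1)$ candidates of Rosenbaum and Krieger.

## 3. A Common View of Earlier Approaches

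Each tractable approach lets nature optimize a substitute for the tail probability. The separable algorithm maximizes the mean and breaks ties by the variance. Fogarty and Small (2016) minimize the standardized deviate, and Rosenbaum (2018) bounds the gap between these two choices. All three rely on a Normal approximation.

There are two generic ways to restore finite-sample validity. One is to add a Berry–Esseen term. This term has order at least $I^{-1/2}$, so it rules out the small $p$-values needed after a multiplicity correction.

The other is a worst-case Chernoff bound, as in Nemirovski and Shapiro (2006). Related generating functions appear in the Bahadur slopes of Rosenbaum (2024). This bound remains conservative in the limit: at level 0.05 it demands a deviate of 2.448 where 1.645 should suffice. Refinements such as those of Talagrand (1995) and Bentkus (2004) still lose a constant factor in general.

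## 4. Exact Validity from a Minimax Exchange

### 4.1 The procedure

Write $\bar\Phi=1-\Phi$ for the standard Normal tail.

**Step 1.** Compute $\mu^*=\max_\varrho\mathbb E_\varrho T$ by Lemma 1, and set $y=t-2w$. If $y<\mu^*$, report $\hat p(t)=1$.

**Step 2.** Otherwise, compute

$$R(y)=\sup_{\theta\ge0}\Big\{\theta y-\sum_i\log M_i(\theta)\Big\},\qquad
M_i(\theta)=\max_{1\le a<n_i}\frac{\Gamma\sum_{j\le a}e^{\theta q_{ij}}+\sum_{j>a}e^{\theta q_{ij}}}{\Gamma a+n_i-a}.$$

**Step 3.** Report $\hat p(t)=\bar\Phi\big(\sqrt{2R(y)}\big)$.

**Proposition 1.** *Under the sharp null, $\mathbb P_\varrho\{\hat p(T)\le\alpha\}\le\alpha$ for every $\varrho\in\mathcal P_\Gamma$, every $\alpha\in(0,1)$ and every sample size.*

*Proof.* Theorem 2 below shows that $\hat p\ge p^*$, and $p^*$ is at least the $p$-value computed under the true $\varrho$. ∎

The objective in Step 2 is concave, and one evaluation takes $O(N)$ arithmetic operations after sorting. It is $Iw$-Lipschitz, vanishes at zero, and is at most $N-2w\theta$. A search on $[0,N/(2w)]$ therefore finds $R(y)$ within $\delta$ in $O\{N\log(N/\delta)\}$ operations. An inexact maximizer only enlarges the reported $p$-value.

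### 4.2 Exchanging the order of play

Consider the payoff

$$F_y(\theta,\varrho)=\theta y-\sum_i\log\sum_j\varrho_{ij}e^{\theta q_{ij}}.$$

The second-order Taylor polynomial of $2F_y$ in $\theta$ is $2\theta(y-\mathbb E_\varrho T)-\theta^2\operatorname{Var}_\varrho T$, which is the payoff of Bekerman et al. for one outcome. Like theirs, $F_y$ is concave in the researcher's variable and convex in nature's. By keeping all the cumulants, we can replace the central limit theorem with an inequality.

**Theorem 1.** *Let $S$ be a nonconstant finite sum of independent variables, each confined to some interval of length $w$. Let $\Lambda(\theta)=\log\mathbb E e^{\theta S}$. For $y$ interior to the convex hull of the support of $S$, put*

$$z(y)=\operatorname{sign}(y-\mathbb ES)\Big[2\sup_{\theta\in\mathbb R}\{\theta y-\Lambda(\theta)\}\Big]^{1/2}.$$

*Then*

$$\mathbb P(S\ge y+2w)\ \le\ \bar\Phi\{z(y)\}\ \le\ \mathbb P(S>y-2w).$$

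*Proof.* We move along the exponential family generated by $S$ and show that the derivatives of the two sides have a monotone ratio. See Appendix B.1. ∎

For binomial variables and integer $y$, this holds with $w$ in place of $2w$ (Alfers and Dinges, 1984; Zubkov and Serov, 2013). We take from Zubkov and Serov the device of differentiating along the family. Their argument uses an explicit formula for the binomial tail, which we replace by a resampling identity.

### 4.3 Minimax equality and sharpness

**Theorem 2.** *For every $y$,*

$$\min_{\varrho\in\mathcal P_\Gamma}\sup_{\theta\ge0}F_y(\theta,\varrho)=R(y).\tag{1}$$

*For all scores, set sizes, $\Gamma\ge1$ and $t\le t_{\max}$,*

$$p^*(t)\le\hat p(t)\qquad\text{and}\qquad\min\{\hat p(t),\tfrac12\}\le p^*(t-4w).\tag{2}$$

*Proof.* Sion's (1958) theorem allows the minimum and supremum of a continuous convex-concave function to be exchanged when both domains are convex and the minimizer's domain is compact. After the exchange, the minimum separates over sets, and Lemma 1 gives (1). The outer minimum in (1) is attained, by lower semicontinuity, at some $\varrho^*$.

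Let $y=t-2w$, and suppose first that $y\ge\mu^*$. Every assignment has positive probability, so $y$ is interior to the convex hull of the support of $T$. Since $y\ge\mathbb E_\varrho T$, the quantity in Theorem 1 is

$$z_\varrho(y)=\Big\{2\sup_{\theta\ge0}F_y(\theta,\varrho)\Big\}^{1/2}.$$

By (1), this is at least $\sqrt{2R(y)}$, with equality at $\varrho^*$. Hence, for every $\varrho$,

$$\mathbb P_\varrho(T\ge t)\le\bar\Phi\{z_\varrho(y)\}\le\hat p(t)=\bar\Phi\{z_{\varrho^*}(y)\}\le\mathbb P_{\varrho^*}(T>t-4w).$$

If $y<\mu^*$, then $\hat p(t)=1$. Applying Theorem 1 at $\mu^*$, under a $\varrho$ with that mean, gives $p^*(t-4w)\ge1/2$. ∎

The shift in (2) does not depend on $\Gamma$, the number of sets or the depth of the tail. When no set dominates, it translates into a small relative error.

**Corollary 1.** *Let $v=\min_\varrho\operatorname{Var}_\varrho T$, $\kappa=w\sqrt{e/v}$ and $z=\sqrt{2R(t-2w)}$. If $t-2w\ge\mu^*$ and $z+4\kappa<1/\kappa$, then*

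$$1\le\frac{\hat p(t)}{p^*(t)}\le\exp\{4\kappa(1+z+4\kappa)\}.$$

*In particular, suppose that $\Gamma$ and the set sizes are bounded and that $I_{\rm eff}=\sum_iw_i^2/w^2\to\infty$. Then $\hat p/p^*\to1$ along any thresholds with $\limsup p^*<1/2$ and $\log(1/p^*)=o(I_{\rm eff})$.*

The proof is in Appendix B.2. The extra condition required by the separable algorithm plays no role.

### 4.4 What polynomial time can achieve

If a few sets dominate, a shift of $4w$ may matter. The next result covers that case as well.

Suppose each index $i$ has a finite list of finitely supported distributions, with rational atoms and probabilities. A *selection* $x$ picks one distribution from each list, and $S_x$ is the sum of independent draws from them. Let $L$ be the length of the input in bits.

**Theorem 3.** *For $\varepsilon\in(0,1)$, one can compute in time $L^{O(\varepsilon^{-13})}$ a family $\mathcal C$ of selections with the following property. For every selection $x$, some $x'\in\mathcal C$ satisfies*

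$$\mathbb P(S_{x'}\ge t)\ge\mathbb P(S_x\ge t)-\varepsilon\quad\text{for all }t.$$

*If the distributions carry nonnegative integer labels written in unary, $x'$ can be taken to have the same total label as $x$. The tail probabilities of any given selection can be computed within $\varepsilon$ in time polynomial in $L$ and $1/\varepsilon$.*

*Proof.* See Appendix B.3. The decomposition there follows Kolmogorov (1956), and the use of additive signatures follows Li and Yuan (2013). ∎

**Corollary 2.** *For each fixed $\varepsilon$, a number $\tilde p$ with $p^*(t)\le\tilde p\le p^*(t)+\varepsilon$ can be computed in polynomial time, for arbitrary set sizes and rational scores, $\Gamma$ and $t$.*

*Proof.* List the threshold vectors of each set, and use accuracy $\varepsilon/4$ for both the family and the tail probabilities. Add $\varepsilon/2$ to the largest computed probability. ∎

**Theorem 4.** *For every $\delta>0$, approximating $p^*(t)$ within $N^{-\delta}$ is NP-hard, even when $\Gamma=2$ and the scores are integers of absolute value at most $N$.*

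*Proof.* We reduce from maximum cut. See Appendix B.4. ∎

Thus the running time in Corollary 2 cannot also be polynomial in $1/\varepsilon$ unless P = NP. For these scores, the tail probability under any one candidate is computable exactly by convolution. The difficulty lies in the search over hidden bias.

## 5. A Consequence for the Stochastic Knapsack Problem

Items have nonnegative profits and independent random sizes. The goal is to find the most profitable subset whose total size exceeds a capacity with probability at most $\alpha$ (Kleinberg, Rabani and Tardos, 2000).

General approximation schemes, such as that of Li and Yuan (2013), enlarge the capacity. De (2018) avoids this for special classes of distributions. For arbitrary distributions at the true capacity, the best overflow guarantee known to us is $4\sqrt\alpha+\varepsilon$, due to De, Khanna and White (2025). Theorem 3 improves it to $\alpha+\varepsilon$.

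**Corollary 3.** *For explicitly given, finitely supported sizes and fixed $\varepsilon$, a polynomial-time algorithm finds a subset with at least $1-\varepsilon$ times the optimal profit that exceeds the original capacity with probability at most $\alpha+\varepsilon$.*

*Proof.* Let the $I$ items have profits $c_i$, and assume that the optimum is positive. Try each possible value $\bar c$ of the largest profit in an optimal subset, discarding items with larger profit. Give item $i$ two options: zero with label zero, or minus its size with label $\lfloor Ic_i/(\varepsilon\bar c)\rfloor$.

Apply Theorem 3 with accuracy $\varepsilon/3$. Some member of $\mathcal C$ has the same total label as the optimum, so it loses at most $\varepsilon\bar c$ in profit, and it overflows with probability at most $\alpha+\varepsilon/3$. Return the most profitable member whose overflow probability, computed within $\varepsilon/3$, is at most $\alpha+2\varepsilon/3$. ∎

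## Appendix A. Further Remarks

### A.1 Other designs

Theorem 2 needs only independent sets, each with a compact family of laws on a common finite support. Let $M_i$ be the largest moment generating function in family $i$, and let $w$ be the largest range of a set's contribution. Passing to convex hulls changes neither $M_i$ nor $p^*$, because the tail probability is affine in each set's law. The proof then applies unchanged.

This covers full matching and strata with several treated individuals. It also covers sets with treatment doses, for which Zhang and Heng (2024) give asymptotic bounds. If the scores are chosen on independent pilot sets, as in Bekerman et al. (2026), Proposition 1 holds conditionally on the pilot.

### A.2 Limitations

The constant 2 in Theorem 1 may not be optimal, but it cannot be replaced by any $c\in(0,1)$. For one Bernoulli($p$) variable, $\bar\Phi\{z(c)\}=p^{c+o(1)}$ exceeds $\mathbb P(S>0)=p$ as $p\to0$.

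Theorem 3 is a statement about complexity, and only the procedure of Section 4.1 is meant for routine use. Theorem 4 uses sets of growing size, so it does not exclude a fully polynomial scheme when set sizes are bounded. We report no simulations or data analysis.

## Appendix B. Proofs

### B.1 Proof of Theorem 1

Choose $\theta$ with $\Lambda'(\theta)=y$, and let $P_0$ be the law of the summands tilted by $e^{\theta S}$. They remain independent. Let $X_i$ be the summands centered under $P_0$, so that $X=\sum_iX_i=S-y$. Put

$$K_i(s)=\log E_0e^{sX_i},\qquad K=\sum_iK_i,\qquad dP_s=e^{sX-K(s)}\,dP_0.$$

The function $K$ is strictly convex with $K(0)=K'(0)=0$. The original law is $P_{-\theta}$, and $K(-\theta)=\theta y-\Lambda(\theta)$.

Define $\zeta(s)=\operatorname{sign}(s)\sqrt{2K(s)}$. Since $K(s)/s^2$ extends to a smooth positive function, $\zeta$ is smooth. It has positive derivative, maps onto $\mathbb R$, and satisfies $\zeta(-\theta)=-z(y)$. For the first inequality it suffices to prove that

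$$a(s):=P_s(X\ge2w)\ \le\ b(s):=\Phi\{\zeta(s)\}\quad\text{for all }s.$$

*The Normal side.* We have $b'=(2\pi)^{-1/2}e^{-K}\zeta'$. Since $|X_i-K_i'(s)|\le w$, the third central moments under $P_s$ give

$$|K'''|\le wK''.\tag{3}$$

Let $h=2KK''-(K')^2$. Then $h(0)=0$ and $h'=2KK'''$. Because $0\le K(u)\le K(s)$ for $u$ between $0$ and $s$,

$$|h(s)|\le2wK(s)\Big|\int_0^sK''(u)\,du\Big|=2wK(s)|K'(s)|.$$

For $s\ne0$, the identity $\zeta\zeta'=K'$ gives

$$(\log\zeta')'=\frac{K''}{K'}-\frac{K'}{2K}=\frac{h}{2KK'}\le w.$$

Therefore $e^{ws}/\zeta'(s)$ is nondecreasing.

*The exact side.* Let $X_i'$ be an independent copy of $X_i$, and let

$$B_i=\{X\ge2w>X-X_i+X_i'\}.$$

Differentiating, and using the symmetry between $X_i$ and $X_i'$,

$$a'(s)=\sum_i\operatorname{Cov}_s\big(X_i,\mathbf 1\{X\ge2w\}\big)=\sum_iE_s\big[(X_i-X_i')\mathbf 1_{B_i}\big].$$

Changing measure back to $P_0$, for the copy as well, gives

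$$A(s):=e^{K(s)}a'(s)=\sum_iE_0\Big[(X_i-X_i')\mathbf 1_{B_i}\exp\{s(X+X_i')-K_i(s)\}\Big].$$

On $B_i$, the factor $X_i-X_i'$ is positive, and the exponent has derivative

$$X+\{X_i'-K_i'(s)\}\ge2w-w=w.$$

Hence $e^{-ws}A(s)$ is nonnegative and nondecreasing.

*Comparison.* The ratio

$$\frac{a'(s)}{b'(s)}=\sqrt{2\pi}\,\{e^{-ws}A(s)\}\,\frac{e^{ws}}{\zeta'(s)}$$

is nondecreasing. So $(a-b)'$ changes sign at most once, from negative to positive, and $a-b$ is at most the larger of its limits at $\pm\infty$.

As $s\to-\infty$, we have $a(s)\le e^{2ws}\to0$ and $b(s)\to0$. As $s\to\infty$, we have $a(s)\le1$ and $b(s)\to1$. Thus $a\le b$.

Applying this result to $-S$ at $-y$ gives $\mathbb P(S\le y-2w)\le\Phi\{z(y)\}$, which is the second inequality. ∎

### B.2 Proof of Corollary 1

Fix $y\in[\mu^*,t_{\max})$ such that $z=\sqrt{2R(y)}$ satisfies $z+4\kappa<1/\kappa$. Let $\Lambda$ be the cumulant generating function of $T$ under the minimizer $\varrho^*$ in (1). For $0\le\theta\le1/w$, write $y_\theta=\Lambda'(\theta)$ and $z_\theta=z_{\varrho^*}(y_\theta)$.

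Inequality (3) holds for $\Lambda$ too, so $\Lambda''\ge v/e$ on this interval. Hence

$$z_\theta^2=2\int_0^\theta s\Lambda''(s)\,ds\ge\frac{\theta^2w^2}{\kappa^2},
\qquad
\frac{dz_\theta}{dy_\theta}=\frac{\theta}{z_\theta}\le\frac\kappa w\quad(\theta>0).$$

In particular, $z_{1/w}\ge1/\kappa>z+4\kappa$. The curve $(y_\theta,z_\theta)$ therefore passes through $(y,z)$ and continues beyond $y+4w$, and $z_{\varrho^*}(y+4w)\le z+4\kappa$. Theorem 1 gives

$$p^*(y+2w)\ge\bar\Phi(z+4\kappa).\tag{4}$$

The Normal hazard satisfies $\Phi'(u)/\bar\Phi(u)\le1+u$ for $u\ge0$. Integrating it from $z$ to $z+4\kappa$, with $y=t-2w$, proves the ratio bound.

Every $\varrho_{ij}$ is at least $1/(n_i\Gamma)$, so $v\ge\sum_iw_i^2/(2n_i\Gamma)$. Under the stated conditions, $\kappa=O(I_{\rm eff}^{-1/2})$. Taking $y=\mu^*$ in (4) gives $p^*(\mu^*+2w)\ge1/2-o(1)$, so eventually $t-2w\ge\mu^*$. Finally, $p^*\le\hat p\le e^{-z^2/2}$ implies $\kappa z\to0$. ∎

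### B.3 Proof of Theorem 3

Let $d$ denote Kolmogorov distance, and let $Q(Z;r)=\sup_y\mathbb P(y\le Z\le y+r)$. The distance $d$ is subadditive under independent sums. For arbitrarily dependent $Z$ and $\Delta$,

$$d(Z+\Delta,Z)\le Q(Z;r)+\mathbb P(|\Delta|>r),\qquad Q(Z';r)\le Q(Z;r)+2d(Z,Z').\tag{5}$$

We use two classical inequalities for independent summands, each with an absolute constant $C$.

- *Berry–Esseen.* A sum of centered variables $U_i$ with total variance $\sigma^2$ is within $C\sum_i\mathbb E|U_i|^3/\sigma^3$ of $N(0,\sigma^2)$ in $d$.
- *Kolmogorov–Rogozin* (Rogozin, 1961). For $r>0$, $Q(\sum_iX_i;r)\le C[\sum_i\{1-Q(X_i;r)\}]^{-1/2}$.

Let $\eta\le1/2$ be the reciprocal of an integer. All implied constants below are absolute.

*Splitting each distribution.* For each listed law, fix a median $m$ that is an atom. Given a scale $s\ge0$, let $p=\mathbb P(|X-m|>s)$. Let $a$ and $v$ be the mean and variance of $X$ given $|X-m|\le s$. Let $\Pi$ be the law of $X-a$ restricted to the event $|X-m|>s$, so that it has mass $p$. Then, in distribution,

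$$X-a=(1-\xi)U+\xi V,$$

where $\xi\sim\text{Bernoulli}(p)$, $U$ and $V$ are independent. Here $U$ is centered with variance $v$ and $|U|\le2s$, while $V\sim\Pi/p$ (take $V=0$ if $p=0$).

*Plans.* To a selection $x$ we attach a plan with four parts.

1. The scale $s$ is the smallest atom-to-median distance, among all listed laws, at which $\sum_ip_i\le\eta^{-6}$ under $x$.
2. The set $H=\{i:p_i>\eta^7\}$ is recorded, along with the choices of $x$ on $H$. It has at most $\eta^{-13}$ members.
3. The number $\bar v=\max_{i\notin H}v_i$ is recorded, with $\bar v=0$ if there is no such $i$.
4. A grid of $k\le\eta^{-7}$ atoms of $\Pi_x=\sum_{i\notin H}\Pi_i$ is recorded, such that each of the $k+1$ complementary open intervals has mass at most $\eta$.

To find the grid, scan from the left and place a point whenever the mass since the previous point exceeds $\eta$. Each part of a plan is drawn from the input once $s$ is fixed, so there are $L^{O(\eta^{-13})}$ possible plans.

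If $s>0$, minimality gives $\sum_i\mathbb P(|X_i-m_i|\ge s)>\eta^{-6}$. An interval of length $s/2$ that contains $m_i$ misses the event $|X_i-m_i|\ge s$, and one that does not contain $m_i$ has mass at most one half. Thus $1-Q(X_i;s/2)\ge\mathbb P(|X_i-m_i|\ge s)/2$. Kolmogorov–Rogozin gives $Q(S_x;s/2)=O(\eta^3)$, and so

$$Q(S_x;s/\eta^2)=O(\eta).\tag{6}$$

*Signatures.* A selection is *admissible* for a plan if it makes the recorded choices on $H$ and has $p_i\le\eta^7$ and $v_i\le\bar v$ elsewhere. The grid points and open intervals form $2k+1$ cells $G$. With $\gamma=\eta/(2k+1)$, the *signature* of a selection consists of the integers

$$\sum_{i\notin H}\Big\lfloor\frac{I\,\Pi_i(G)}{\gamma}\Big\rfloor\ \text{ for each cell }G,
\qquad
\sum_{i\notin H}\Big\lfloor\frac{Iv_i}{\eta\bar v}\Big\rfloor,$$

together with the total label. The variance coordinate is omitted if $\bar v=0$. Put $A_x=\sum_{i\notin H}a_i$.

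**Lemma 2.** *If $x'$ is admissible for the plan of $x$ and has the same signature, then $d(S_x-A_x,\,S_{x'}-A_{x'})=O(\eta)$.*

*Proof.* Write $S_x-A_x=Y+J+W-E$, where $Y=\sum_{i\in H}X_i$ and, summing over $i\notin H$,

$$J=\sum\xi_iV_i,\qquad W=\sum U_i,\qquad E=\sum\xi_iU_i.$$

The variables $Y,J,W$ are independent. With $\sigma^2=\operatorname{Var}W$, we have $\mathbb EE^2\le\eta^7\sigma^2$ and $\mathbb E(W-E)^2\le\sigma^2$. Use primes for $x'$, which has the same $Y$.

Equality of signatures gives $|\sigma^2-\sigma'^2|\le\eta\bar v\le\eta\sigma^2$. It also shows that $\Pi_x$ and $\Pi_{x'}$ differ by at most $\gamma$ on each cell. Their distribution functions therefore differ by at most $2\eta$ everywhere.

We first compare $J$ and $J'$. Bernoulli($p$) and Poisson($p$) variables are within $p^2$ in total variation. So $J$ is within $\sum_{i\notin H}p_i^2=O(\eta)$ of the compound Poisson law with intensity $\Pi_x$, and likewise for $J'$.

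Add mass at zero to give the two intensities a common total $\lambda>0$. This leaves the compound Poisson laws unchanged. The normalized intensities are within $4\eta/\lambda$ in $d$, so their $j$-fold convolutions are within $4j\eta/\lambda$. Averaging over $j\sim\text{Poisson}(\lambda)$ gives

$$d(J,J')=O(\eta).\tag{7}$$

*Case 1: $\sigma=0$.* Then $W,E,W',E'$ all vanish, and (7) suffices.

*Case 2: $\sigma>0$ and $\sigma\ge s/\eta$.* Berry–Esseen and the variance comparison put both $W$ and $W'$ within $O(\eta)$ of $N(0,\sigma^2)$. Hence $Y+J+W$ and $Y+J'+W'$ are within $O(\eta)$ of each other, and each has concentration $O(\eta)$ at length $\eta\sigma$. By Chebyshev's inequality, $|E|$ and $|E'|$ exceed $\eta\sigma$ with probability $O(\eta^5)$. Now apply (5).

*Case 3: $0<\sigma<s/\eta$.* Put $r=s/\eta^2$. Both $|W-E|$ and $|W'-E'|$ exceed $r$ with probability $O(\eta^2)$. By (5) and (6), $S_x-A_x$ is within $O(\eta)$ of $Y+J$, and by (7) it is within $O(\eta)$ of $Y+J'$. The second part of (5) gives $Q(Y+J';r)=O(\eta)$. The first part then shows that $S_{x'}-A_{x'}$ is also within $O(\eta)$ of $Y+J'$. ∎

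*The algorithm.* For each plan, process the indices in order. For each attainable partial signature, keep an admissible partial selection with the largest partial sum of the $a_i$. Signatures are additive, with $O(\eta^{-7})$ coordinates bounded by a polynomial in $L$ and $1/\eta$. All numbers involved are rationals of polynomial length, so the total time is $L^{O(\eta^{-13})}$.

Let $\mathcal C$ consist of the complete selections kept. For any $x$, it contains an $x'$ as in Lemma 2 with $A_{x'}\ge A_x$. Therefore

$$\mathbb P(S_{x'}\ge t)\ge\mathbb P(S_{x'}-A_{x'}\ge t-A_x)\ge\mathbb P(S_x\ge t)-O(\eta).$$

Take $\eta$ to be of order $\varepsilon$, with a sufficiently small constant.

To evaluate a given selection, convolve its laws one at a time. After each step, round the distribution function up to a multiple of $1/M$, where $M=\lceil I/\varepsilon\rceil$. At most $M$ atoms survive each step, and the total error in $d$ is at most $I/M\le\varepsilon$. ∎

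### B.4 Proof of Theorem 4

Computing the maximum cut of an unweighted graph is NP-hard (Garey, Johnson and Stockmeyer, 1976). Take a graph on vertices $1,\dots,k$, with $k$ large, edge set $\mathcal E$, degrees $d_i$ and maximum cut $m^*$.

*A quadratic form.* Put $g_{0i}=3d_i$. For $1\le i<j\le k$, put $g_{ij}=-4$ on edges and zero otherwise. Let

$$\Psi(x)=\sum_{0\le i<j\le k}g_{ij}x_ix_j,\qquad x\in\{1,2\}^{k+1}.$$

Some maximizer has $x_0=2$. Since $(x_i-x_j)^2=3x_i+3x_j-4-2x_ix_j$ on $\{1,2\}^2$, we obtain $\max\Psi=2m^*+8|\mathcal E|$.

*The study.* Let $B=k+(2k+1)k^2+1$, and for $0\le i\le k$ let

$$b_i=B+i+(2k+1)i^2\in[B,2B).$$

The sum $b_i+b_j$ determines $i+j$ and $i^2+j^2$, so these sums are distinct for $i<j$. Define $f(b_i+b_j)=g_{ij}$, and let $f$ vanish at all other integers. Then $|f|\le4k$. Set

$$n=k^5,\qquad D=1+2\sum_ib_i,\qquad c=8k+1,\qquad c_z=c+f(z)-f(z-1)\ge1.$$

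For each $i=0,\dots,k$, form a *vertex set* with one score $b_i$, one score $-2b_i$ and $n$ zero scores. Form one *reference set* containing

- $c_z$ individuals with score $-z$, for each integer $-D<z\le0$;
- $2c_z$ individuals with score $-z$, for each integer $0<z\le D$;
- $36cD$ individuals with score $-D-1$.

Take $\Gamma=2$ and $t=0$. The study has size polynomial in $k$, and all scores are at most $N$ in absolute value.

*The worst case in the vertex sets.* By Lemma 1, we may restrict to threshold vectors. Vertex set $i$ then contributes a nonzero score with some probability $\lambda_i\in[3/(2n+3),\,3/(n+3)]$. Given that it does, the score is $b_i$ with probability $2/3$ and $-2b_i$ otherwise.

The tail probability is affine in each $\lambda_i$, so only the two endpoints need be considered, and both are feasible. Thus

$$\lambda_i=\frac{3x_i}{2n}\{1+O(1/n)\},\qquad x_i\in\{1,2\}.$$

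The total $S$ from the vertex sets has mean zero, satisfies $|S|<D$, and equals zero with probability at least $0.99$.

*The worst case in the reference set.* Given a nonnegative reference score, $T\ge0$ has probability at least $0.99$. Given a negative one, it has probability at most $0.01$. Put weight two on the nonnegative scores and weight one on the rest.

The total weight is $40cD$, of which $2cD$ lies on nonnegative scores. The resulting tail probability is strictly between $0.01$ and $0.99$, so these weights are optimal by Lemma 1. Under them, the sum of the $c_z$ telescopes to give

$$\mathbb P(T\ge0\mid S)=\frac{2\{c(S+D)+f(S)\}}{40cD}.$$

Since $\mathbb ES=0$,

$$p^*(0)=\frac1{20}+\frac{\max_x\mathbb Ef(S)}{20cD}.$$

*Recovering the cut.* The function $f$ is supported on $[2B,\infty)$. If at most two vertex sets contribute nonzero scores, $S$ lies in this range only when exactly two do and both scores are positive. Three or more contribute with probability $O(k^3/n^3)$. Hence, uniformly in $x$,

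$$\mathbb Ef(S)=\frac49\sum_{i<j}\lambda_i\lambda_jg_{ij}+O(k^4/n^3)=\frac{\Psi(x)+O(1/k)}{n^2}.$$

It follows that

$$20cDn^2\Big\{p^*(0)-\frac1{20}\Big\}=2m^*+8|\mathcal E|+O(1/k).$$

For large $k$, knowing $p^*(0)$ within $1/(80cDn^2)$ therefore determines $m^*$. Finally, append pairs with zero scores until $N^{-\delta}$ falls below this tolerance. This leaves $p^*(0)$ unchanged and keeps the size of the study polynomial in $k$. ∎
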